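\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\secref}[1]{Sec~\ref{#1}}
\newcommand{\appref}[1]{Appendix~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\cn}{\mathcal{CN}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cb}{\bar{C}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Gam}{\mathbf{\Gamma}}

\begin{document}

\title{Network Simplification in the Multiple Antenna Half Duplex Parallel Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network simplification asks how much of the capacity of a network with $N$ relays can be kept by operating only $k$ of them. For full duplex diamond networks the answer is the fraction $k/(k+1)$. For half duplex relays, no guarantee independent of $N$ was known above $1/2$, however large $k$ is. In this work we show that some $k$ half duplex relays always achieve the fraction $(k-1)/(k+1)$ of capacity, up to a gap that does not depend on the channel gains, and that no selection can guarantee more than $k/(k+2)$. The number of relays needed for a fraction $1-\epsilon$ is therefore $\lceil 2/\epsilon\rceil-1$ or one less. When source and destination have $M$ antennas, we show that this number is of order $M/\epsilon$ up to a factor $\ln(e/\epsilon)$. The guarantees hold with or without a direct link.
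\end{abstract}

\section{Introduction}

A wireless source often has more relays within reach than it can coordinate. This is especially costly with half duplex relays, since $N$ of them have $2^{N}$ listen-transmit states. It is natural to ask what fraction of capacity survives when only the best $k$ relays are used.

This question was posed in \cite{nof} for the diamond network, where the relays do not hear each other. For single antenna full duplex nodes the tight guarantee is $k/(k+1)$, for every $N$ and up to an additive gap. The half duplex problem has been studied in \cite{bf}\cite{ceft}\cite{jain}. Two relays always achieve $1/2$ \cite{bf}. In \cite{ceft} the guarantee $k/N$ was proved and shown to be tight for $k=N-1$, and networks were given in which one and two relays achieve only $1/4$ and $1/2$ as $N$ grows. The case $k=1$ was solved for every $N$ in \cite{jain}. To our knowledge, the best guarantee for general $k$ is $\max\{k/N,1/2\}$ $(k\geq2)$. This leaves open whether any fixed number of half duplex relays can achieve, say, $90\%$ of capacity.

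In this paper we determine the number of relays needed for any given fraction to within one. For $90\%$, $19$ relays always suffice and $17$ do not. We also treat sources and destinations with $M$ antennas, and we allow a direct link throughout.

A related work is the analysis of a single half duplex relay by Nagpal, Pawar, Tse and Nikoli\'{c} \cite{nagpal}. Two of their techniques have counterparts in our treatment of relay selection.
\begin{enumerate}
\item \emph{Successive cancellation across a cut:}
In \cite{nagpal} a cut containing a half duplex antenna is split into parallel channels by MMSE successive cancellation. The antenna then contributes only its residual gain, and only while it is active. We use the residual gain to decide when a relay is redundant on one side of a cut. It is measured against other relays only, so it does not depend on how the remaining ones are scheduled. This lets us replace all lightly loaded relays by two small alternating teams, while heavily loaded relays keep their optimal schedule (\secref{scheme} and \secref{select}).

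\item \emph{Unequal SNR exponents:}
In \cite{nagpal} network geometry is kept visible at high SNR by giving each link its own exponent. In \secref{upper} we spread relays between source and destination in a similar way, and bound every schedule by averaging over cuts.
\end{enumerate}

\section{System Model}\label{model}
A source $S$ and a destination $D$ have $M$ antennas each. Unequal numbers are covered by adding antennas with zero gains. There are $N$ single antenna half duplex relays, indexed by $[N]=\{1,\ldots,N\}$, with no links between them. The channel from $S$ to relay $j$ is $\hbf_{j}^{\dagger}$ and the channel from relay $j$ to $D$ is $\gbf_{j}$, where $\hbf_{j},\gbf_{j}\in\mathbb{C}^{M}$. The direct link is an $M\times M$ matrix $\Hbf_{0}$, and $\Hbf_{0}=0$ gives the diamond network. The gains are arbitrary, fixed and known to all nodes. Each antenna has unit average power and noise is i.i.d. $\cn(0,1)$. Let $C(K)$ be the capacity when only the relays in $K\subseteq[N]$ are used.

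For $P,Q\subseteq[N]$ define
\[
\Hbf_{P,Q}=\begin{bmatrix}\Hbf_{0} & [\gbf_{j}]_{j\in Q}\\ [\hbf_{j}^{\dagger}]_{j\in P} & 0\end{bmatrix},
\]
\[
I(P,Q)=\log\det(\Ibf+\Hbf_{P,Q}\Hbf_{P,Q}^{\dagger}).
\]
This is the mutual information from $S$ and the relays in $Q$ to $D$ and the relays in $P$. We use the same formula when $P$ and $Q$ overlap. It is nondecreasing in both sets.

A \emph{schedule} is a distribution for the set $L$ of listening relays. The other relays transmit. A cut is specified by the set $\Omega$ of relays on the side of $D$. The cut-set rate of $K$ is
\begin{equation}\label{eq:cutset}
\Cb(K)=\max_{\text{schedules}}\ \min_{\Omega\subseteq K}\ \Ex\, I\big(\Omega\cap L,\,(K\setminus\Omega)\setminus L\big).
\end{equation}
We use the following known result \cite{adt}\cite{ctks}, whose achievability part is quantize-map relaying or noisy network coding. There is a constant $\kappa$, depending only on $N$ and $M$, such that for all gains and all $K$,
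\begin{equation}\label{eq:gap}
|C(K)-\Cb(K)|\leq\kappa .
\end{equation}
We write $\Cb=\Cb([N])$.

A fraction $\phi$ is \emph{guaranteed} by $k$ relays if for every $N$ there is a constant $c$ such that, for all channel gains,
\[
\max_{|K|\leq k}C(K)\geq\phi\,C([N])-c .
\]
Let $\phi(k,M)$ be the supremum of the guaranteed fractions. By \eqref{eq:gap} we may replace $C$ by $\Cb$ in this definition.

\section{Relay-Rate Tradeoff}\label{results}

\begin{thm}\label{thm:one}
For the network described in \secref{model} with $M=1$ and every $k\geq1$,
\begin{equation}\label{eq:one}
\frac{k-1}{k+1}\leq\phi(k,1)\leq 1-\frac{1}{2\lfloor k/2\rfloor+2}-\frac{1}{2\lceil k/2\rceil+2}.
\end{equation}
The upper bound equals $k/(k+2)$ for even $k$ and is smaller than $k/(k+2)$ for odd $k$.
\end{thm}

\begin{thm}\label{thm:many}
For all $k$ and $M$, $\phi(k,M)\leq k/(k+2M)$. For $0<\epsilon<1$, $\phi(k,M)\geq1-\epsilon$ whenever
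\[
k\geq \frac{32M}{\epsilon}\ln\frac{e}{\epsilon}.
\]
\end{thm}

\begin{cor}
Let $k^{*}(\epsilon,M)$ be the least $k\geq1$ for which $\phi(k,M)\geq1-\epsilon$. Then
\[
\Big\lceil\frac{2}{\epsilon}\Big\rceil-2\leq k^{*}(\epsilon,1)\leq\Big\lceil\frac{2}{\epsilon}\Big\rceil-1,
\]
\[
\frac{2M(1-\epsilon)}{\epsilon}\leq k^{*}(\epsilon,M)\leq\Big\lceil\frac{32M}{\epsilon}\ln\frac{e}{\epsilon}\Big\rceil .
\]
For $\epsilon=2/(2j+1)$ with integer $j\geq1$, $k^{*}(\epsilon,1)=2j$.
\end{cor}

A single antenna full duplex diamond network needs $\lceil1/\epsilon\rceil-1$ relays \cite{nof}. The half duplex constraint thus doubles this number, up to a bounded term. The lower bound in \eqref{eq:one} exceeds $1/2$ for all $k\geq4$. The upper bound reproduces the known values $1/4$ and $1/2$ at $k=1,2$. We do not determine $\phi(k,1)$ exactly for $k\geq3$, and we do not know whether the logarithm is needed for $M>1$.

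Both lower bounds are proved in the explicit form
\begin{equation}\label{eq:explicit}
\Cb(K)\geq\phi\,\Cb-\kappa_{1},\qquad \kappa_{1}=2M\log(1+NM).
\end{equation}
For fixed $\epsilon$ and $M$, such a set $K$ and its schedule can be found in time polynomial in $N$. One solves the linear program \eqref{eq:cutset}, now of bounded size, for every set of $k$ relays.

The proof has two parts. \secref{upper} gives the upper bounds. \secref{scheme} describes a relaying scheme, and \secref{select} selects relays for it that attain \eqref{eq:explicit}.

\subsection{Cut-Set upper bound}\label{upper}
We extend the examples given in \cite{ceft} for $k=1,2$. Let $M=1$ and $\Hbf_{0}=0$. A relay \emph{at position} $x\in(0,1)$ has $|\hbf_{j}|^{2}=\rho^{x}$ and $|\gbf_{j}|^{2}=\rho^{1-x}$. Place two relays at each of the positions $1/n,\ldots,(n-1)/n$. As $\rho\to\infty$,
\begin{equation}\label{eq:exp}
\frac{I(P,Q)}{\log\rho}\to\max_{j\in P}x_{j}+\max_{j\in Q}(1-x_{j}),
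\end{equation}
where an empty maximum is $0$. Let $r(K)=\lim\Cb(K)/\log\rho$. It is given by \eqref{eq:cutset} with \eqref{eq:exp} in place of $I$.

\emph{The full network.} Split the relays into two teams, each with one relay per position, and let the teams take turns listening for half of the time. Fix a cut and a team. Let $(i+1)/n$ be the first position at which the team's relay is outside $\Omega$, with $i=n-1$ if there is none. The team contributes at least $i/n$ while it listens and at least $1-(i+1)/n$ while it transmits. Adding the two teams gives $r([N])\geq1-1/n$.

\emph{Any $k$ relays.} Draw $u$ uniformly from $(0,1)$ and take the cut $\Omega=\{j\in K:x_{j}<u\}$. Consider a state in which $a$ relays listen and $b$ transmit, $a+b\leq k$. The listeners divide $(0,1)$ into $a+1$ intervals of lengths $s_{0},\ldots,s_{a}$. The first term of \eqref{eq:exp} is the left end of the interval containing $u$. Its mean is
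\[
\frac12-\frac12\sum_{i=0}^{a}s_{i}^{2}\leq\frac12-\frac{1}{2(a+1)} .
\]
By symmetry the second term has mean at most $\frac12-\frac{1}{2(b+1)}$. The sum is largest when $\{a,b\}=\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. This bound holds in every state, hence for every schedule, and the minimum over cuts is at most their average. So $r(K)$ is at most the right side of \eqref{eq:one}. Letting $n\to\infty$ proves the upper bound of \thmref{thm:one}.

\emph{Multiple antennas.} Take $M$ copies of this network, with copy $i$ connected only to the $i$th antenna of $S$ and of $D$. Mutual informations add over the copies, so $r([N])\geq M(1-1/n)$. If $K$ has $k_{i}$ relays in copy $i$, the same random cut and concavity give
\[
r(K)\leq\sum_{i=1}^{M}\frac{k_{i}}{k_{i}+2}\leq\frac{Mk}{k+2M}.
\]
This proves the upper bound of \thmref{thm:many}.

\section{Achievability: Relaying Scheme}\label{scheme}
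Fix an optimal schedule $L$ for the full network and let
\[
\bar I(P,Q)=\Ex\, I(P\cap L,\,Q\setminus L).
\]
We first assign to each relay a \emph{load} $w_{j}$, the rate that it carries under this schedule. We write $w(P)=\sum_{j\in P}w_{j}$. The next lemma is a form of the max-flow min-cut theorem for submodular flows \cite{lm}\cite{krv}.

\begin{lem}[Proof in \appref{appa}]\label{lem:load}
There are loads $w_{j}\geq0$ with $w([N])\leq\Cb$ such that for all $P,Q\subseteq[N]$,
\begin{equation}\label{eq:load}
\bar I(P,Q)\geq\Cb+w(P)-w([N]\setminus Q).
\end{equation}
\end{lem}

Partition $[N]$ into a set $E$ of \emph{heavy} relays and a set $J$ of \emph{light} relays, and let $W=w(J)$. The partition is chosen in \secref{select}.

\subsection{Channel decomposition}
For $A\subseteq[N]$, the residual gain of relay $j$ on the source side is
\[
\gamma_{j}(A)=\hbf_{j}^{\dagger}\Big(\Ibf+\sum_{i\in A}\hbf_{i}\hbf_{i}^{\dagger}\Big)^{-1}\hbf_{j}.
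\]
This is the gain of the extra parallel channel that $j$ adds to $A$ under MMSE successive cancellation. For $A=\{s\}$ it is
\[
\|\hbf_{j\perp s}\|^{2}+\frac{\|\hbf_{j\parallel s}\|^{2}}{1+\|\hbf_{s}\|^{2}},
\]
the quantity used in \cite{nagpal}. Define $\gamma'_{j}(B)$ on the destination side in the same way from the vectors $\gbf_{i}$. The light relays made redundant by $A$ and by $B$ are
\begin{eqnarray*}
U(A)&=&\{j\in J:\gamma_{j}(A)\leq M\},\\
V(B)&=&\{j\in J:\gamma'_{j}(B)\leq M\}.
\end{eqnarray*}
These sets grow with $A$ and $B$.

\begin{lem}\label{lem:dom}
If $A\subseteq P$ and $B\subseteq Q$, then
\[
I\big(P\cup U(A),\,Q\cup V(B)\big)\leq I(P,Q)+\kappa_{1}.
\]
\end{lem}

\begin{IEEEproof}
For $j\in U(A)$ we have $\hbf_{j}\hbf_{j}^{\dagger}\preceq M(\Ibf+\sum_{i\in A}\hbf_{i}\hbf_{i}^{\dagger})$. The rows of $\Hbf_{P,Q}$ that belong to relays vanish outside the $M$ columns of $S$, and they include the rows of $A$. Appending the rows of $U(A)\setminus P$ therefore adds to $\mathbf{\Sigma}=\Ibf+\Hbf_{P,Q}^{\dagger}\Hbf_{P,Q}$ a positive semidefinite matrix of rank at most $M$ that is $\preceq NM\,\mathbf{\Sigma}$. This raises $\log\det\mathbf{\Sigma}$ by at most $M\log(1+NM)$. The same argument, applied to the conjugate transpose of the enlarged matrix, accounts for the columns of $V(B)\setminus Q$.
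\end{IEEEproof}

\subsection{Description of scheme}
Call $T\subseteq J$ a \emph{$\delta$-team} if
\begin{equation}\label{eq:team}
w(U(A))+w(V(T\setminus A))\geq W-\delta\quad\text{for all }A\subseteq T.
\end{equation}
Given two disjoint $\delta$-teams $T_{1},T_{2}$, we operate the relays in $K=E\cup T_{1}\cup T_{2}$. The heavy relays follow the schedule $L$. Independently of $L$, for half of the time $T_{1}$ listens and $T_{2}$ transmits, and for the other half the roles are reversed. All other relays stay silent.

\subsection{Rate of the scheme}
\begin{thm}\label{thm:scheme}
If $T_{1},T_{2}$ are disjoint $\delta$-teams, then
\[
\Cb(E\cup T_{1}\cup T_{2})\geq\Cb-\delta-\kappa_{1}.
\]
\end{thm}

\begin{IEEEproof}
Fix a cut $\Omega\subseteq K$ and consider the phase in which $T_{1}$ listens. The light relays that are active across the cut are $A=\Omega\cap T_{1}$ and $B=T_{2}\setminus\Omega$. In state $L$ the cut carries
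\[
I\big((\Omega\cap E\cap L)\cup A,\ ((E\setminus\Omega)\setminus L)\cup B\big).
\]
Put $P=(\Omega\cap E)\cup U(A)$ and $Q=(E\setminus\Omega)\cup V(B)$. By \lemref{lem:dom} and monotonicity, the cut carries at least $I(P\cap L,Q\setminus L)-\kappa_{1}$. The sets $P$ and $Q$ do not depend on $L$, and
\[
[N]\setminus Q=(\Omega\cap E)\cup(J\setminus V(B)).
\]
Averaging over $L$ and applying \eqref{eq:load}, the loads of the heavy relays cancel. The phase carries at least
\[
\Cb-W+w(U(\Omega\cap T_{1}))+w(V(T_{2}\setminus\Omega))-\kappa_{1}.
\]
The other phase gives the same bound with $T_{1}$ and $T_{2}$ exchanged. Average the two bounds and apply \eqref{eq:team} to each team.
\end{IEEEproof}

\section{Achievability: Relay Selection}\label{select}
It remains to find few heavy relays and two small disjoint teams. Disjointness is the difficulty, because one relay may be the only good choice for both teams. Such a relay can cost the other team no more than its own load, which is why heavy relays are set aside. We assume $\Cb>0$, since otherwise \eqref{eq:explicit} is trivial.

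\subsection{Single antenna}
Let $M=1$ and $\delta=2\Cb/(k+1)$. Relay $j$ is heavy if $w_{j}>\delta/2$. For $j\in J$ define
\begin{eqnarray*}
\alpha_{j}&=&w(\{i\in J:|\gbf_{i}|>|\gbf_{j}|\}),\\
\beta_{j}&=&w(\{i\in J:|\hbf_{i}|\leq|\hbf_{j}|\}).
\end{eqnarray*}
If $j\in A$ and $|\hbf_{i}|\leq|\hbf_{j}|$ then $\gamma_{i}(A)\leq1$, and similarly on the destination side. Hence
\begin{equation}\label{eq:ab}
w(U(A))\geq\beta_{j},\qquad w(V(A))\geq W-\alpha_{j}\qquad(j\in A).
\end{equation}

A \emph{chain} is a sequence $j_{1},\ldots,j_{t}$ of light relays with $\alpha_{j_{i+1}}\leq\beta_{j_{i}}+\delta$ for $0\leq i<t$, where $\beta_{j_{0}}=0$. Its \emph{end} is $\beta_{j_{t}}$, so the empty chain has end $0$. A single chain of this kind underlies the full duplex result of \cite{nof}.

A chain whose end is at least $W-\delta$ is a $\delta$-team. To see this, put $\alpha_{j_{t+1}}=W$. Given a subset $A$ of the chain, let $i$ be the least index with $j_{i+1}\notin A$, or $i=t$ if there is none. By \eqref{eq:ab}, the left side of \eqref{eq:team} is at least $\beta_{j_{i}}+W-\alpha_{j_{i+1}}\geq W-\delta$.

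\begin{lem}\label{lem:chains}
There are two disjoint chains with ends at least $W-\delta$. Either both are empty, or together they have fewer than $2W/\delta$ relays.
\end{lem}

\begin{IEEEproof}
We use two facts. First, for $u>0$,
\begin{equation}\label{eq:fact1}
w(\{j\in J:\beta_{j}<u\})<u,
\end{equation}
because this set, if nonempty, has load at most $\beta_{j}$ for its member $j$ with the largest $|\hbf_{j}|$. Second, if $q$ has the largest $|\gbf_{q}|$ in a set $J'\subseteq J$, then
\begin{equation}\label{eq:fact2}
\alpha_{q}\leq w(J\setminus J').
\end{equation}

Start with two empty chains and always extend the one with the smaller end. Let $x\leq y$ be the two ends, and let $p$ be the last relay, if any, of the leading chain. After $i$ steps we maintain:
\begin{itemize}
\item[(a)] $x\geq(i-1)\delta/2$ and $y\geq i\delta/2$;
\item[(b)] every relay used so far, except $p$, has $\beta_{j}\leq x$.
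\end{itemize}
Both hold for $i=0$. Stop if $x\geq W-\delta$. Otherwise let
\[
J'=\begin{cases}\{j\in J:\beta_{j}\geq x+\delta\} & \text{if } y<x+\delta,\\ \{j\in J:\beta_{j}\geq x+\delta/2\}\setminus\{p\} & \text{if } y\geq x+\delta.\end{cases}
\]
By (b), $J'$ contains no used relay. By \eqref{eq:fact1} and $w_{p}\leq\delta/2$, in both cases $w(J\setminus J')<x+\delta<W$. So $J'$ is nonempty. Let $q\in J'$ have the largest $|\gbf_{q}|$. By \eqref{eq:fact2}, $\alpha_{q}\leq x+\delta$, and we append $q$ to the lagging chain.

The new ends are $y$ and $\beta_{q}$. In the first case $\beta_{q}\geq(i+1)\delta/2$ and $y\geq i\delta/2$. In the second case $y\geq(i+1)\delta/2$ and $\beta_{q}\geq i\delta/2$. Thus (a) holds after $i+1$ steps. The smaller end has not decreased, and whichever of $p,q$ does not lead has $\beta$ equal to that end. Thus (b) holds too.

Step $i+1$ is taken only if $(i-1)\delta/2\leq x<W-\delta$, which implies $i+1<2W/\delta$.
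\end{IEEEproof}

Take these chains as $T_{1}$ and $T_{2}$. If $E$ is nonempty then $|E|<2w(E)/\delta$. Hence $K=E\cup T_{1}\cup T_{2}$ is empty or satisfies
\[
|K|<\frac{2\,(w(E)+W)}{\delta}\leq\frac{2\Cb}{\delta}=k+1 .
\]
So $|K|\leq k$, and \thmref{thm:scheme} gives \eqref{eq:explicit} with $\phi=1-2/(k+1)$. This completes the proof of \thmref{thm:one}.

\subsection{Multiple antennas}
For $M>1$ the relays can no longer be ordered by strength. Instead we use the fact that any set of relays is made redundant by $M$ of its members.

\begin{lem}[Proof in \appref{appb}]\label{lem:basis}
Every $A\subseteq J$ has a subset $A_{0}$ with $|A_{0}|\leq M$ and $A\subseteq U(A_{0})$. The same holds with $V$ in place of $U$.
\end{lem}

We choose the teams at random, following the usual argument for $\epsilon$-nets whose ranges are specified by few sample points \cite{hw}\cite{cs}. Put
\[
\Lambda=\ln\frac{e}{\epsilon}\geq1,\qquad m=\frac{8M\Lambda}{\epsilon},\qquad \pi_{j}=\frac{m\,w_{j}}{\Cb}.
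\]
Relay $j$ is heavy if $\pi_{j}>1/2$. Independently for each $j\in J$, put $j$ in $T_{1}$ with probability $\pi_{j}$, in $T_{2}$ with probability $\pi_{j}$, and in neither otherwise. Note that $\sum_{j\in[N]}\pi_{j}\leq m$.

For disjoint $A_{0},B_{0}\subseteq J$ of size at most $M$, let
\[
Z=J\setminus\big(U(A_{0})\cup V(B_{0})\big).
\]
Call the pair $(A_{0},B_{0})$ \emph{bad} if $A_{0}\cup B_{0}\subseteq T_{1}$, $Z\cap T_{1}=\emptyset$ and $w(Z)>\epsilon\Cb$. Since $\gamma_{j}(A_{0})<1$ for $j\in A_{0}$, and likewise for $B_{0}$, the set $Z$ is disjoint from $A_{0}\cup B_{0}$. A given pair is therefore bad with probability at most $e^{-\epsilon m}\prod_{j\in A_{0}\cup B_{0}}\pi_{j}$. The probability that some pair is bad is at most
\begin{eqnarray*}
e^{-\epsilon m}\Big(\sum_{i=0}^{M}\frac{m^{i}}{i!}\Big)^{2}&\leq&e^{-\epsilon m}\Big(\frac{em}{M}\Big)^{2M}\\
&=&\big(64\Lambda^{2}e^{-6\Lambda}\big)^{M}<\frac14 .
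\end{eqnarray*}

Suppose no pair is bad, and let $A\subseteq T_{1}$. By \lemref{lem:basis} choose $A_{0}\subseteq A$ and $B_{0}\subseteq T_{1}\setminus A$ of size at most $M$, with $A\subseteq U(A_{0})$ and $T_{1}\setminus A\subseteq V(B_{0})$. Then $Z\cap T_{1}=\emptyset$, so $w(Z)\leq\epsilon\Cb$ and
\[
w(U(A))+w(V(T_{1}\setminus A))\geq w(J\setminus Z)\geq W-\epsilon\Cb .
\]
Thus $T_{1}$ is an $\epsilon\Cb$-team with probability above $3/4$, and the same is true of $T_{2}$.

By Markov's inequality, $|T_{1}|+|T_{2}|\leq4\sum_{j\in J}\pi_{j}$ with probability at least $1/2$. Some outcome therefore has all three properties. Since $|E|\leq2\sum_{j\in E}\pi_{j}$, it has
\[
|E\cup T_{1}\cup T_{2}|\leq4m=\frac{32M}{\epsilon}\ln\frac{e}{\epsilon}.
\]
\thmref{thm:scheme} gives \eqref{eq:explicit} with $\phi=1-\epsilon$. This completes the proof of \thmref{thm:many}.

\appendices

\section{Proof of \lemref{lem:load}}\label{appa}
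Let $\mathcal{N}=\{0\}\cup[N]$, where transmitter $0$ is $S$ and receiver $0$ is $D$. In state $L$, set to zero all gains into relays outside $L$ and all gains out of relays in $L$. Let the inputs $X_{j}$ be independent standard complex Gaussians, and let $Y_{j}$ and $Z_{j}$ be the outputs and noises. For $P,R\subseteq\mathcal{N}$ define
\[
\psi(P,R)=\Ex_{L}\big[h(Y_{P},X_{R})-h(X_{R})-h(Z_{P})\big],
\]
with the entropies computed in the given state. This is the average mutual information from the transmitters outside $R$ to the receivers in $P$, so $\psi\geq0$. The first entropy is submodular in the pair $(P,R)$ and the other two are modular. Hence $\psi$ is submodular. For $P,Q\subseteq[N]$,
\begin{equation}\label{eq:psi}
\psi(P\cup\{0\},[N]\setminus Q)=\bar I(P,Q).
\end{equation}

The function
\[
\psi_{1}(P,R)=\psi(P,R)-\Cb\,\mathbf{1}\{0\in P\}+\Cb\,\mathbf{1}\{0\in R\}
\]
is also submodular. It is nonnegative whenever $P\setminus\{0\}=R\setminus\{0\}$. If $0\in P\setminus R$ this follows from \eqref{eq:psi}, because every cut carries at least $\Cb$ under the optimal schedule. Otherwise it follows from $\psi\geq0$.

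For $u,v\in[0,1]^{\mathcal{N}}$ consider the Lov\'asz extension
\[
\hat\psi(u,v)=\int_{0}^{1}\psi_{1}\big(\{j:u_{j}>t\},\{j:v_{j}>t\}\big)\,dt .
\]
It is piecewise linear, and it is convex because $\psi_{1}$ is submodular \cite{lovasz}. We have just seen that it is nonnegative when $u_{j}=v_{j}$ for all $j\in[N]$. By linear programming duality there are multipliers $w_{1},\ldots,w_{N}$ such that
\[
\hat\psi(u,v)\geq\sum_{j\in[N]}w_{j}(u_{j}-v_{j})\quad\text{for all }u,v .
\]
Put $w_{0}=\Cb$ and evaluate at indicator vectors. This gives
\begin{equation}\label{eq:flow}
\psi(P,R)\geq w(P)-w(R)\quad\text{for all }P,R\subseteq\mathcal{N}.
\end{equation}
Together with \eqref{eq:psi} this is \eqref{eq:load}.

For $P=\mathcal{N}\setminus\{j\}$ and $R=\mathcal{N}$ there are no transmitters, so $\psi=0$ and \eqref{eq:flow} gives $w_{j}\geq0$. For $P=[N]$ and $R=\{0\}$ we again have $\psi=0$, since the relays do not hear each other. Then \eqref{eq:flow} gives $w([N])\leq\Cb$.

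\section{Proof of \lemref{lem:basis}}\label{appb}
We use the standard maximum volume exchange argument. If $|A|\leq M$ take $A_{0}=A$. Otherwise let $A_{0}$ maximize $\det(\Ibf+\sum_{i\in A_{0}}\hbf_{i}\hbf_{i}^{\dagger})$ among the subsets of $A$ of size $M$. Members of $A_{0}$ have residual gain below $1$, so let $j\in A\setminus A_{0}$. Write
\[
\Gam=\Big(\Ibf+\sum_{i\in A_{0}}\hbf_{i}\hbf_{i}^{\dagger}\Big)^{-1},\qquad\gamma=\hbf_{j}^{\dagger}\Gam\hbf_{j}.
\]
Exchanging $i\in A_{0}$ for $j$ multiplies the determinant by
\[
(1-\hbf_{i}^{\dagger}\Gam\hbf_{i})(1+\gamma)+|\hbf_{i}^{\dagger}\Gam\hbf_{j}|^{2},
\]
which is at most $1$ by maximality. Sum over $i\in A_{0}$ and use $\sum_{i\in A_{0}}\hbf_{i}\hbf_{i}^{\dagger}=\Gam^{-1}-\Ibf$ to get
\[
(1+\gamma)\operatorname{tr}\Gam+\gamma-\hbf_{j}^{\dagger}\Gam^{2}\hbf_{j}\leq M .
\]
Since $\hbf_{j}^{\dagger}\Gam^{2}\hbf_{j}\leq\gamma\operatorname{tr}\Gam$, it follows that $\gamma\leq M$. Thus $j\in U(A_{0})$. The proof for $V$ is identical.

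\end{document}
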